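\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AU}{\mathcal{A}_U}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short construction of spectral submanifolds and foliations\\ for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a steady solution of the Navier-Stokes equations, each gap in the linearized spectrum gives rise to a finite-dimensional invariant manifold and a complementary invariant foliation. Buza proved this by establishing the smoothness of the semiflow and invoking a theorem of Chen, Hale and Tan. We give a direct proof in which the semiflow, the manifold, the leaves and their $C^1$ regularity all come from one contraction lemma. Regularity is obtained by solving a linear equation for secants, so that no Taylor remainder has to be estimated. The construction works on every bounded domain in two or three dimensions. We then deduce the attraction, uniqueness and smoothness statements for the equations without cutoff.
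\end{abstract}

\section{Introduction}

A reduced model of a fluid flow is exact when it is the restriction of the equations to an invariant manifold. Near a steady state, the natural candidates are the \emph{spectral submanifolds} \cite{HP16}, which are tangent to spectral subspaces of the linearization. Buza \cite{Buz24} showed that the Navier-Stokes equations possess such a manifold for every gap in the real parts of the spectrum, together with a foliation that assigns to each nearby trajectory the reduced trajectory it follows. His main result is Theorem~4.2 of that paper, and its consequences are collected in Theorem~4.10 there. Our purpose is to give a simpler proof of both.

The proof in \cite{Buz24} has three layers. Resolvent estimates in $L^p$ control the linearization. An appendix constructs the semiflow and shows that it is differentiable. Finally, the time-one map is passed to the theorem of Chen, Hale and Tan \cite{CHT97}, which builds the manifold and the foliation for maps and transfers them to continuous time. The same theorem underlies the earlier work of Gallay and Wayne \cite{GW02} and the recent work of Buza and Haller \cite{BH26}.

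In results of this kind, Lipschitz graphs are easily produced by the Lyapunov-Perron method. The effort goes into showing that they are $C^1$, because the nonlinearity need not act differentiably on a space of exponentially growing functions. The usual remedies are the fiber contraction theorem \cite{HP70}, a lemma of Henry \cite{Hen81}, and fixed point theorems on scales of Banach spaces \cite{VvG87}. The most elementary proofs we know solve the variational equation, estimate the Taylor remainder with the help of a second exponential weight, and then prove that the derivative is continuous; see \cite{CLL91,PS04,Zel14}. For recent treatments of more general settings, by graph transforms and by fiber contraction, see \cite{Mac26} and \cite{Che26}.

We need none of these devices. The difference of two trajectories satisfies a linear equation exactly. Solving that equation in a space of operators gives, for the graph map $h$, an identity
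\begin{equation}\label{eq:idea}
 h(\xi')-h(\xi)=Z(\xi,\xi')(\xi'-\xi).
\end{equation}
The lemma that produces $h$ also produces $Z$, and shows that $Z$ is continuous. Hence $h$ is $C^1$, with derivative $Z(\xi,\xi)$. One argument covers the manifold and all the leaves. It takes place in continuous time and does not use differentiability of the semiflow. The only outside input is textbook theory of sectorial operators, applied in a Hilbert space.

The ingredients have a long history. Basing both manifolds and foliations on a parameter-dependent lemma for exponentially bounded solutions follows Aulbach and Wanner \cite{AW96,AW03}, whose work is the closest to ours in organization. Identity \eqref{eq:idea} is Carath\'eodory's formulation of the derivative \cite{AD94}. Obtaining it from Hadamard's lemma is the classical way to prove smooth dependence on initial data over a finite time interval \cite[Chapter~V]{Har64}. Our contribution is to run that argument on a half-line, inside the same contraction lemma, where it replaces the smoothness theory described above.

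Section~\ref{sect:prelim} fixes the setting and the linear estimates. Section~\ref{sect:semiflow} proves the contraction lemma and obtains the semiflow from it. Section~\ref{sect:manifolds} proves the main result, Theorem~\ref{thm:main}, and then turns to its consequences, which are summarized in Theorem~\ref{thm:summary}. Section~\ref{sect:discussion} comments on the scope of the method.

\section{Preliminaries}\label{sect:prelim}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain. Let $H$ and $V$ be the closures of the solenoidal test fields in $L^2$ and $W^{1,2}$. We write $\|u\|=\|\nabla u\|_{L^2}$ for the norm of $V$, and $B_r$ for its open ball of radius $r$ about $0$. The Stokes operator $A$ is positive and self-adjoint in $H$, has compact inverse, and satisfies $\dom(A^{1/2})=V$. Perturbations of a steady state $U\in V$, under no-slip boundary conditions and time-independent forcing, obey
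\begin{equation}\label{eq:NS}
 \dot u=\AU u-B(u,u),\qquad \AU u=-\tfrac{1}{Re}Au-B(U,u)-B(u,U),
\end{equation}
where $B(u,v)$ is the functional $z\mapsto\int_\Omega (u\cdot\nabla)v\cdot z$.

Following Fujita and Kato \cite{FK64}, we measure $B$ in the dual $Y$ of $\dom(A^{1/4})$. Interpolating the inclusions $H\subset L^2$ and $V\subset L^6$ gives $\dom(A^{1/4})\subset L^3$. H\"older's inequality with exponents $6,2,3$ then yields
\begin{equation}\label{eq:B}
 \|B(u,v)\|_Y\le c_B\|u\|\,\|v\|.
\end{equation}
As in \cite{Buz24}, let $\chi:V\to[0,1]$ be smooth, equal to $1$ on $B_{1/2}$ and to $0$ outside $B_1$, with $\|D\chi\|\le3$. The cut-off equation is
\begin{equation}\label{eq:cut}
 \dot u=\AU u+F_\rho(u),\qquad F_\rho(u)=-\chi(u/\rho)B(u,u).
\end{equation}
By \eqref{eq:B} and the product rule, $F_\rho:V\to Y$ is smooth and bounded, and
\begin{equation}\label{eq:F}
 F_\rho(0)=0,\qquad DF_\rho(0)=0,\qquad \sup_{u\in V}\|DF_\rho(u)\|_{\LL(V,Y)}\le\varepsilon:=5c_B\rho .
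\end{equation}

\subsection{Fractional powers and linear estimates}

In $Y$, the operator $A$ is again positive and self-adjoint with compact inverse, and $V$ is its fractional power space of order $3/4$. By \eqref{eq:B}, the remaining terms of $\AU$ are bounded from this space to $Y$. A perturbation that is bounded on a fractional power space of order less than one preserves sectoriality, the domain and the fractional power spaces \cite[Section~1.4]{Hen81}. Thus $\AU$ has compact resolvent and generates an analytic semigroup on $Y$. This semigroup is strongly continuous on $V$, and for $t>0$ it is norm continuous with values in $\LL(Y,V)$, with
\begin{equation}\label{eq:smoothing}
 \|e^{t\AU}\|_{\LL(Y,V)}\le C_0\,t^{-3/4}e^{\omega t}
\end{equation}
for some constants $C_0,\omega$.

Fix $\beta<\max\operatorname{Re}\sigma(\AU)$ with $\beta\notin\operatorname{Re}\sigma(\AU)$. Fix also any $\beta_2<\beta<\beta_1$ such that the strip $\beta_2\le\operatorname{Re}\lambda\le\beta_1$ contains no spectrum. Let $\Sigma_1$ and $\Sigma_2$ be the parts of the spectrum to the right and to the left of the strip. Let $P_1,P_2$ be their spectral projections and put $V_i=P_iV$. The space $V_1$ is finite dimensional, so $e^{t\AU}P_1$ is defined for all real $t$.

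The growth bound of an analytic semigroup equals its spectral bound \cite[Section~1.5]{Hen81}. Applying this on $P_2Y$ and using \eqref{eq:smoothing}, we find $C\ge1$ and $\delta>0$ with
\begin{equation}\label{eq:dich}
\begin{aligned}
 \|e^{t\AU}P_1\|_{\LL(V)}+\|e^{t\AU}P_1\|_{\LL(Y,V)}&\le Ce^{(\beta_1+\delta)t}, && t\le0,\\
 \|e^{t\AU}P_2\|_{\LL(V)}+t^{3/4}\|e^{t\AU}P_2\|_{\LL(Y,V)}&\le Ce^{(\beta_2-\delta)t}, && t>0.
\end{aligned}
\end{equation}
Define the Green function by $G(t)=e^{t\AU}P_2$ for $t>0$ and $G(t)=-e^{t\AU}P_1$ for $t<0$. Then
\begin{equation}\label{eq:kappa}
 \kappa:=\sup_{\gamma\in[\beta_2,\beta_1]}\int_\R e^{-\gamma t}\|G(t)\|_{\LL(Y,V)}\,dt<\infty .
\end{equation}

Solutions are understood in the mild sense. For continuous $q:J\to Y$ on an interval $J$, a solution of $\dot x=\AU x+q$ is a continuous $x:J\to V$ such that
\[
 x(t)=e^{(t-\tau)\AU}x(\tau)+\int_\tau^te^{(t-s)\AU}q(s)\,ds\qquad\text{for all }\tau\le t\text{ in }J.
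\]
For a Banach space $E$, we denote by $C_\gamma(J,E)$ the space of continuous $w:J\to E$ for which $\|w\|_\gamma:=\sup_{t\in J}e^{-\gamma t}\|w(t)\|_E$ is finite.

\begin{remark}
In \cite{Buz24} the role of $Y$ is played by a solenoidal space $L^p_\sigma$. In that setting $F_\rho$ takes values in $L^{3/2}_\sigma\subset Y$, and the semigroups agree on the dense subspace $H$. The integral equation, and hence the semiflow, is therefore the same. So is the spectral splitting of $V$, since generalized eigenfunctions lie in $V$.
\end{remark}

\subsection{Spectral submanifolds}

Let $\varphi_t$ be the local semiflow of \eqref{eq:NS}, constructed in Section~\ref{sect:semiflow}. Put $\widehat B_r=\{v\in V:\|P_1v\|<r,\ \|P_2v\|<r\}$, so that $\widehat B_r\subset B_{2r}$. We recall the objects of \cite[Definitions~2.3 and~2.4]{Buz24}.

\begin{definition}\label{def:W}
A \emph{local spectral submanifold} is a $C^1$ submanifold of some $\widehat B_r$ that passes through $0$, is tangent there to $V_1$, and contains the orbit of each of its points for as long as that orbit stays in $\widehat B_r$.
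\end{definition}

\begin{definition}\label{def:M}
A \emph{local spectral foliation} is a partition of some $\widehat B_r$ into leaves $M(u)\ni u$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $M(u)=\{\psi(u,b)+b: b\in V_2,\ \|b\|<r\}\cap\widehat B_r$, where $\psi$ has values in $V_1$, both $\psi$ and $D_2\psi$ are jointly continuous, and $D_2\psi(0,0)=0$.
\item If $v\in M(u)$, then $\varphi_t(v)\in M(\varphi_t(u))$ for as long as both orbits stay in $\widehat B_r$.\footnote{Local invariance and local conjugacy always concern orbit segments that stay in the given neighborhood. Definition~2.4 of \cite{Buz24} mentions only the orbit of $u$. However, the proof there rests, as ours does, on the local agreement of \eqref{eq:NS} and \eqref{eq:cut}, which says nothing about orbits that leave and return. For $\beta<0$ and small $r$, estimate \eqref{eq:decay} makes the condition on the orbit of $v$ unnecessary.}
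\end{enumerate}
\end{definition}

\section{A contraction lemma and existence of the semiflow}\label{sect:semiflow}

The following lemma is stated for general Banach spaces because we shall apply it both to vectors and to operators.

\begin{lemma}\label{lem:fix}
Let $E,E'$ be Banach spaces, $\Lambda$ a metric space, $I\subset\R$ an open interval and $\gamma\in\R$. Let $\mathcal G:\R\setminus\{0\}\to\LL(E',E)$ and $g:I\times\Lambda\times E\to E'$ be continuous. Suppose that $g$ is $\varepsilon$-Lipschitz in its last argument, and that
\[
 \int_\R e^{-\gamma t}\|\mathcal G(t)\|\,dt\le k,\qquad k\varepsilon\le\tfrac12,\qquad \|g(s,\lambda,0)\|\le me^{\gamma s}.
\]
Then, for each $\lambda\in\Lambda$, the equation
\begin{equation}\label{eq:fix}
 v(t)=\int_I\mathcal G(t-s)\,g(s,\lambda,v(s))\,ds,\qquad t\in\bar I,
\end{equation}
has exactly one solution in $C_\gamma(\bar I,E)$. It satisfies $\|v\|_\gamma\le2km$, and $v(t)$ is jointly continuous in $(t,\lambda)$.
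\end{lemma}

\begin{proof}
Let $X$ be the Banach space of continuous $v:\bar I\times\Lambda\to E$ for which the norm $\sup_{t,\lambda}e^{-\gamma t}\|v(t,\lambda)\|$ is finite. For $v\in X$, the right side of \eqref{eq:fix} equals
\[
 (Tv)(t,\lambda)=\int_\R\mathcal G(\tau)\,\mathbf 1_I(t-\tau)\,g\big(t-\tau,\lambda,v(t-\tau,\lambda)\big)\,d\tau .
\]
Along a convergent sequence $(t_n,\lambda_n)$, the integrand converges for all but finitely many $\tau$, and it is dominated by a multiple of $e^{-\gamma\tau}\|\mathcal G(\tau)\|$. So $Tv$ is continuous. Moreover, $\|T0\|_X\le km$ and $\|Tv-Tv'\|_X\le\frac12\|v-v'\|_X$. Hence $T$ has a unique fixed point in $X$, of norm at most $2km$. Uniqueness for an individual $\lambda$ follows on replacing $\Lambda$ by $\{\lambda\}$.
\end{proof}

\begin{proposition}\label{prop:semiflow}
For every $\rho>0$ and $u\in V$, equation \eqref{eq:cut} has exactly one solution $\varphi^\rho_t(u)$ with initial value $u$, on $[0,\infty)$ and on each $[0,T]$. It is jointly continuous in $(t,u)$.
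\end{proposition}

\begin{proof}
Write the solution as $e^{t\AU}u+v(t)$. Apply Lemma~\ref{lem:fix} with $I=(0,T)$, $T\le\infty$, and with
\[
 \mathcal G(t)=\mathbf 1_{t>0}\,e^{t\AU},\qquad g(s,u,v)=F_\rho(e^{s\AU}u+v),\qquad m=\sup\|F_\rho\|_Y.
\]
By \eqref{eq:smoothing}, the hypotheses hold for large $\gamma\geq0$. For finite $T$, every continuous function on $[0,T]$ lies in $C_\gamma$, so uniqueness is unconditional.
\end{proof}

By uniqueness, $\varphi^\rho$ is a semiflow. Equations \eqref{eq:NS} and \eqref{eq:cut} agree on $B_{\rho/2}$, and $\rho$ is arbitrary. Thus \eqref{eq:NS} generates a local semiflow $\varphi$, which agrees with $\varphi^\rho$ for as long as the orbit stays in $B_{\rho/2}$.

\section{Construction of the manifold and the foliation}\label{sect:manifolds}

From now on we assume that
\begin{equation}\label{eq:small}
 4C\kappa\varepsilon\le1,\qquad\text{that is,}\qquad \rho\le(20\,c_BC\kappa)^{-1}.
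\end{equation}
The manifold will consist of solutions close to $0$ in the past, and the leaf through $u$ of solutions close to $\varphi^\rho_t(u)$ in the future. We treat the two cases together, with the notation
\[
\begin{array}{lllll}
 \text{past:} & I=(-\infty,0), & P=P_1, & \Xi=V_1, & y(t)=0;\\[2pt]
 \text{future:} & I=(0,\infty), & P=P_2, & \Xi=V_2, & y(t)=\varphi^\rho_t(u).
\end{array}
\]
In both cases $y$ solves \eqref{eq:cut}, and $\|e^{t\AU}P\|_{\LL(V)}\le Ce^{\gamma t}$ for $t\in\bar I$ and $\gamma\in[\beta_2,\beta_1]$. We begin with Perron's formula.

\begin{lemma}\label{lem:perron}
Let $\gamma\in[\beta_2,\beta_1]$, $q\in C_\gamma(\bar I,Y)$ and $\xi\in\Xi$. Then $\dot w=\AU w+q$ has exactly one solution $w\in C_\gamma(\bar I,V)$ with $Pw(0)=\xi$, namely
\[
 w(t)=e^{t\AU}\xi+\int_IG(t-s)q(s)\,ds .
\]
\end{lemma}

\begin{proof}
This function lies in $C_\gamma$, as in the proof of Lemma~\ref{lem:fix}. It is a solution because, for $\tau<t$, the operator $G(t-s)-e^{(t-\tau)\AU}G(\tau-s)$ equals $e^{(t-s)\AU}$ when $\tau<s<t$ and vanishes when $s\notin[\tau,t]$. Also $Pw(0)=\xi$, since $PG(-s)=0$ for $s\in I$.

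For uniqueness, let $q=0$ and $\xi=0$. Then $Pw\equiv0$, so $w(t)=e^{(t-s)\AU}(1-P)w(s)$ for all $s\in I$ with $|s|>|t|$. By \eqref{eq:dich}, the right side tends to $0$ as $|s|\to\infty$.
\end{proof}

\begin{proposition}\label{prop:key}
For $u\in V$, $\xi\in\Xi$ and $\gamma\in[\beta_2,\beta_1]$, equation \eqref{eq:cut} has exactly one solution $x$ on $\bar I$ with $x-y\in C_\gamma(\bar I,V)$ and $P(x(0)-y(0))=\xi$. This solution does not depend on $\gamma$, and
\begin{equation}\label{eq:decay}
 \|x(t)-y(t)\|\le2Ce^{\gamma t}\|\xi\|,\qquad t\in\bar I.
\end{equation}
Write $x(0)=y(0)+\xi+h(u,\xi)$. Then $h:V\times\Xi\to(1-P)V$ is continuous and Fr\'echet differentiable in $\xi$. The derivative $D_2h$ is jointly continuous in operator norm, and
\[
 h(u,0)=0,\qquad D_2h(0,0)=0,\qquad \|D_2h\|\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
\emph{Existence.} Put $x=y+e^{t\AU}\xi+v$. By Lemma~\ref{lem:perron} with $q=F_\rho(x)-F_\rho(y)$, the conditions on $x$ say precisely that $v\in C_\gamma(\bar I,V)$ and
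\begin{equation}\label{eq:LP}
 v(t)=\int_IG(t-s)\big[F_\rho\big(y(s)+e^{s\AU}\xi+v(s)\big)-F_\rho(y(s))\big]\,ds .
\end{equation}
Lemma~\ref{lem:fix} applies with $\lambda=(u,\xi)$, $\|\xi\|\le R$, $k=\kappa$ and $m=\varepsilon CR$, for any $R$. It gives a unique solution, jointly continuous in $(t,u,\xi)$. Taking $R=\|\xi\|$ gives $\|v\|_\gamma\le2\kappa\varepsilon C\|\xi\|\le\frac12\|\xi\|$. This proves \eqref{eq:decay}, and shows that $h(u,\xi)=v(0)$ is continuous and vanishes for $\xi=0$. On a half-line the spaces $C_\gamma$ are nested, so by uniqueness $v$ is the same for all $\gamma$.

\emph{Differentiability.} Let $x,v$ and $x',v'$ correspond to $(u,\xi)$ and $(u,\xi')$. Set $\lambda=(u,\xi,\xi')$ and
\[
 K(s,\lambda)=\int_0^1DF_\rho\big((1-\theta)x(s)+\theta x'(s)\big)\,d\theta\in\LL(V,Y).
\]
Then $K$ is continuous, $\|K\|\le\varepsilon$, and $F_\rho(x')-F_\rho(x)=K(x'-x)$. Subtracting the two instances of \eqref{eq:LP}, we see that $z=v'-v$ solves
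\begin{equation}\label{eq:secant}
 z(t)=\int_IG(t-s)K(s,\lambda)\big[e^{s\AU}(\xi'-\xi)+z(s)\big]\,ds .
\end{equation}
Consider the same equation for operators,
\[
 Z(t)=\int_IG(t-s)K(s,\lambda)\big[e^{s\AU}|_\Xi+Z(s)\big]\,ds .
\]
The map $s\mapsto e^{s\AU}|_\Xi$ is norm continuous on the open interval $I$. So Lemma~\ref{lem:fix} applies with $E=\LL(\Xi,V)$, $E'=\LL(\Xi,Y)$ and $m=\varepsilon C$, where $G$ acts by composition. It gives a solution $Z(t,\lambda)$ that is continuous in operator norm and satisfies $\|Z\|_\gamma\le\frac12$.

Now $Z(\cdot,\lambda)(\xi'-\xi)$ also solves \eqref{eq:secant}. By the uniqueness in Lemma~\ref{lem:fix}, it equals $v'-v$. At $t=0$ this reads
\[
 h(u,\xi')-h(u,\xi)=Z(0,u,\xi,\xi')\,(\xi'-\xi).
\]
Since $Z$ is continuous, $D_2h(u,\xi)$ exists and equals $Z(0,u,\xi,\xi)$. It is therefore continuous and has norm at most $\frac12$. Finally, for $\lambda=(0,0,0)$ we have $x=x'=0$, hence $K=0$ and $Z=0$.
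\end{proof}

We can now prove \cite[Theorem~4.2]{Buz24}. By a negative semiorbit we mean a solution on $(-\infty,0]$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:small}. There is a $C^1$ map $\phi_\rho:V_1\to V_2$, with Lipschitz constant at most $\frac12$ and with $\phi_\rho(0)=0$, $D\phi_\rho(0)=0$, whose graph $W_\rho=\{a+\phi_\rho(a):a\in V_1\}$ has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item \textup{\textbf{(Invariance)}} $W_\rho$ is invariant under $\varphi^\rho$, and the restricted semiflow has a unique extension to a Lipschitz flow on $W_\rho$.

\item \textup{\textbf{(Lyapunov exponent)}} Let $x$ be a negative semiorbit of $\varphi^\rho$, and put
\[
 \ell(x)=\limsup_{t\to-\infty}\frac1{|t|}\ln\|x(t)\|.
\]
If $x$ lies in $W_\rho$, then $\ell(x)\le-\beta_1$. If $\ell(x)<-\beta_2$, then $x$ lies in $W_\rho$.

\item \textup{\textbf{(Invariant foliation)}} There is a continuous map $\psi_\rho:V\times V_2\to V_1$ such that, for every $u\in V$, we have $\psi_\rho(u,P_2u)=P_1u$, and the graph $M_\rho(u)=\{\psi_\rho(u,b)+b:b\in V_2\}$ satisfies
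\begin{gather*}
 \varphi^\rho_t(M_\rho(u))\subset M_\rho(\varphi^\rho_t(u)),\qquad t\ge0,\\
 M_\rho(u)=\Big\{v\in V:\ \limsup_{t\to\infty}\frac1t\ln\|\varphi^\rho_t(v)-\varphi^\rho_t(u)\|\le\beta_2\Big\}.
\end{gather*}
Each $\psi_\rho(u,\cdot)$ is $C^1$ with Lipschitz constant at most $\frac12$. Moreover, $D_2\psi_\rho$ is jointly continuous and $D_2\psi_\rho(0,0)=0$.

\item \textup{\textbf{(Completeness)}} Each leaf $M_\rho(u)$ meets $W_\rho$ in exactly one point $\pi(u)$, which depends continuously on $u$. The leaves through distinct points of $W_\rho$ are disjoint, and they cover $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h_-$ and $h_+$ be the maps of Proposition~\ref{prop:key} for the past and the future. Define
\[
 \phi_\rho(a)=h_-(0,a),\qquad \psi_\rho(u,b)=P_1u+h_+(u,b-P_2u).
\]
The proposition gives all the stated regularity, Lipschitz bounds and normalizations. It also shows that, for every $\gamma\in[\beta_2,\beta_1]$,
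\begin{equation}\label{eq:char}
\begin{aligned}
 W_\rho&=\{x(0): x\in C_\gamma((-\infty,0],V)\text{ solves \eqref{eq:cut}}\},\\
 M_\rho(u)&=\{v: t\mapsto\varphi^\rho_t(v)-\varphi^\rho_t(u)\text{ lies in }C_\gamma([0,\infty),V)\}.
\end{aligned}
\end{equation}

(i) The growth condition in \eqref{eq:char} is unaffected by time translation. Hence through each point of $W_\rho$ there passes a solution that is defined on $\R$ and lies in $W_\rho$. For any solution $x$ lying in $W_\rho$, the component $a=P_1x$ obeys
\begin{equation}\label{eq:reduced}
 \dot a=\AU a+P_1F_\rho(a+\phi_\rho(a)),
\end{equation}
a globally Lipschitz ordinary differential equation on $V_1$. So $\varphi^\rho$ restricted to $W_\rho$ is the lift of the flow of \eqref{eq:reduced} to the graph. The extension to negative times is unique because these maps are bijective.

(ii) By uniqueness for \eqref{eq:reduced}, a negative semiorbit in $W_\rho$ is the one appearing in \eqref{eq:char}. It therefore lies in $C_{\beta_1}$, which gives $\ell(x)\le-\beta_1$. If $\ell(x)<-\beta_2$, then $x$ and its backward translates lie in $C_{\beta_2}$, so $x$ lies in $W_\rho$.

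(iii) Invariance is immediate from \eqref{eq:char}. The $\limsup$ condition follows from membership in $C_{\beta_2}$ and implies membership in $C_{\beta_1}$. By \eqref{eq:char}, both memberships characterize $M_\rho(u)$.

(iv) By \eqref{eq:char}, the leaves are the classes of an equivalence relation. Let $f:V_1\to V_2$ be any $1$-Lipschitz map. The point $a+f(a)$ lies on $M_\rho(u)$ if and only if $a=\psi_\rho(u,f(a))$. The right side is a $\frac12$-contraction in $a$ and is continuous in $u$. So the graph of $f$ meets $M_\rho(u)$ in exactly one point, which depends continuously on $u$. Take $f=\phi_\rho$.
\end{proof}

This completes the proof of the main theorem. The rest of the section transfers it to equation \eqref{eq:NS}. Note that $\pi(0)=0$, and that $\pi\circ\varphi^\rho_t=\varphi^\rho_t\circ\pi$ by (i) and (iii).

\begin{corollary}\label{cor:loc}
For $r<\rho/4$, the set $W_\loc=W_\rho\cap\widehat B_r$ is a local spectral submanifold, and the sets $M_\loc(u)=M_\rho(u)\cap\widehat B_r$ form a local spectral foliation. There is $r_1>0$ with the following property. If the forward orbit of $u$ stays in $B_{r_1}$, then there is exactly one $v$ whose forward orbit stays in $W_\loc$ and satisfies
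\[
 \|\varphi_t(u)-\varphi_t(v)\|=O(e^{\beta t}),\qquad t\geq0.
\]
This point is $v=\pi(u)$.
\end{corollary}

\begin{proof}
The first assertion holds because $\widehat B_r\subset B_{\rho/2}$. Choose $r_1$ so that $\widehat B_r$ contains both $B_{r_1}$ and $\pi(B_{r_1})$. Then $\varphi^\rho_t(\pi(u))=\pi(\varphi_t(u))$ stays in $W_\loc$, so it is an orbit of $\varphi$. By \eqref{eq:char} with $\gamma=\beta$, the estimate holds for $v=\pi(u)$, and any admissible $v$ lies in $M_\rho(u)\cap W_\rho=\{\pi(u)\}$.
\end{proof}

\subsection{Uniqueness and smoothness}

In general $W_\loc$ depends on the cutoff, but its dynamics do not. As in \cite{BDL92} and \cite{Buz24}, the conjugacy is given by sliding along leaves.

\begin{lemma}\label{lem:conj}
The dynamics on any two local spectral submanifolds are topologically conjugate near $0$.
\end{lemma}

\begin{proof}
It suffices to compare a local spectral submanifold $W'$ with $W_\loc$. Near $0$, the set $W'$ is the graph of a $1$-Lipschitz map on a closed ball of $V_1$. Extend this map to $V_1$ by composing it with the nearest-point projection onto the ball, and let $\Gamma$ be the extended graph. By the proof of Theorem~\ref{thm:main}(iv), each leaf meets each of $\Gamma$ and $W_\rho$ exactly once, at a continuously varying point. Hence $\pi|_\Gamma:\Gamma\to W_\rho$ is a homeomorphism fixing $0$. For as long as an orbit on $W'$ stays near $0$, it lies on $\Gamma$, and both it and its image lie in $B_{\rho/2}$. The identity $\pi\circ\varphi^\rho_t=\varphi^\rho_t\circ\pi$ is then the required conjugacy.
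\end{proof}

More can be said when the weight $e^{\beta t}$ is at most $1$ on $I$. This happens in the past if $\beta>0$, and in the future if $\beta<0$.

\begin{lemma}\label{lem:unique}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\beta>0$, then every local spectral submanifold coincides with $W_\rho$ near $0$, and $\phi_\rho$ is real analytic near $0$.
\item If $\beta<0$, let $\psi$ represent any local spectral foliation. Then $\psi(u,b)=\psi_\rho(u,b)$ whenever $b$ and the whole forward orbit of $u$ are sufficiently close to $0$. Moreover, $\psi_\rho(0,\cdot)$ is real analytic near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the difference of two solutions of \eqref{eq:cut} on a compact interval $J\subset\bar I$ containing $0$. Suppose that it satisfies the cone condition $\|w\|\le2\|Pw\|$ on $J$. Variation of constants for $Pw$ gives, with norms taken over $J$,
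\[
 \|w\|_\beta\le2\|Pw\|_\beta\le2C\|w(0)\|+2\kappa\varepsilon\|w\|_\beta .
\]
Since $\kappa\varepsilon\le\frac14$ and $e^{\beta t}\le1$, we obtain
\begin{equation}\label{eq:cone}
 \|w(t)\|\le4Ce^{\beta t}\|w(0)\|\le4C\|w(0)\|,\qquad t\in J.
\end{equation}

In case (i), write the given manifold near $0$ as the graph of a $1$-Lipschitz map $f$ with $f(0)=0$. Solve \eqref{eq:reduced}, with $f$ in place of $\phi_\rho$, backward from a small $a(0)$. By local invariance, $x=a+f(a)$ solves \eqref{eq:cut} for as long as it stays near $0$, and $w=x$ satisfies the cone condition. By \eqref{eq:cone}, it stays near $0$ for all $t\le0$ and lies in $C_\beta$. Thus $x(0)\in W_\rho$ by \eqref{eq:char}, which means that $f=\phi_\rho$ near $0$.

In case (ii), $D_2\psi$ is small near $(0,0)$. So there is a ball $O\subset B_{\rho/2}$ about $0$ in which the difference of any two points of one leaf satisfies the cone condition. Put $v=\psi(u,b)+b$. For as long as $\varphi_t(v)$ stays in $O$, estimate \eqref{eq:cone} applies to $w=\varphi_t(v)-\varphi_t(u)$. If $b$ and the orbit of $u$ are small enough, it follows that $\varphi_t(v)$ never leaves $O$ and that $w\in C_\beta$. Thus $v\in M_\rho(u)$, which means that $\psi(u,b)=\psi_\rho(u,b)$.

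For analyticity we argue as Irwin does \cite{Irw70}. Since $e^{\beta t}\le1$ on $I$, the map $B$ is bounded and bilinear from $C_\beta(\bar I,V)^2$ to $C_\beta(\bar I,Y)$. Hence
\[
 x(t)=e^{t\AU}\xi-\int_IG(t-s)B(x(s),x(s))\,ds
\]
is a quadratic equation in $C_\beta(\bar I,V)$. The implicit function theorem gives a small solution that depends analytically on small $\xi\in\Xi$. This solution stays in $B_{\rho/2}$. By Lemma~\ref{lem:perron}, it is the solution of Proposition~\ref{prop:key} for $u=0$, so $h(0,\cdot)$ is analytic near $0$.
\end{proof}

\subsection{Globalization}

For $\beta>0$ and $\beta<0$ respectively, define\footnote{Theorem~4.10 of \cite{Buz24} prints $\beta$ in place of $-\beta$ in the first formula. The sign used here is the one consistent with Theorem~4.2(ii) there.}
\begin{align*}
 W^\beta&=\{x(0): x\text{ is a negative semiorbit of }\varphi\text{ with }\ell(x)\le-\beta\},\\
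 M^\beta(0)&=\Big\{v:\ \varphi_t(v)\text{ exists for all }t\ge0\text{ and }\limsup_{t\to\infty}\tfrac1t\ln\|\varphi_t(v)\|\le\beta\Big\}.
\end{align*}
Take $r<\rho/(4C)$ so small that $W_\loc$, respectively $M_\loc(0)$, is analytic. By \eqref{eq:decay}, the backward cut-off orbits in the first case, and the forward ones in the second, stay in $B_{\rho/2}$ when started on these local manifolds. They are therefore orbits of $\varphi$. Conversely, an orbit of $\varphi$ with the stated decay eventually stays in $\widehat B_r$, where \eqref{eq:char} applies to it. Thus, with $\varphi_n$ taken on its domain,
\begin{equation}\label{eq:global}
 W^\beta=\bigcup_{n\ge0}\varphi_n(W_\loc),\qquad M^\beta(0)=\bigcup_{n\ge0}\varphi_n^{-1}(M_\loc(0)).
\end{equation}

To see that these sets are manifolds, we use the classical smoothness and backward uniqueness of strong solutions, as does \cite[Section~4.2]{Buz24}. Suppose that $\dom(A)\subset W^{2,2}$, which is part of the setting of \cite{Buz24}. Then each $\varphi_n$ is $C^\infty$ and injective on its open domain, and each $D\varphi_n(v)$ is injective with dense range; see \cite[Sections~3.4 and~7.3]{Hen81} and \cite{BT73}. These facts are used nowhere else in this paper.

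It follows that $\varphi_n$ is an injective immersion on the finite-dimensional manifold $W_\loc$. It is also transverse to $M_\loc(0)$, since a dense subspace and a closed subspace of finite codimension together span $V$. The terms of each union in \eqref{eq:global} are therefore smooth manifolds of a common finite dimension or codimension. Where the terms with indices $n<m$ meet, the connecting orbit segment of length $m-n$ lies in $B_{\rho/2}$, by the previous paragraph and injectivity. Near that segment $\varphi=\varphi^\rho$, and $\varphi^\rho$ preserves $W_\rho$ and $M_\rho(0)$. So the two terms overlap in relatively open sets, and each union is an injectively immersed $C^\infty$ manifold.

\subsection{Summary of results}

Corollary~\ref{cor:loc}, Lemmas~\ref{lem:conj} and~\ref{lem:unique}, and \eqref{eq:global} together give \cite[Theorem~4.10]{Buz24}, with analyticity in place of smoothness for the local manifolds in (ii) and (iii).

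\begin{theorem}[Summary]\label{thm:summary}
Let $\beta<\max\operatorname{Re}\sigma(\AU)$ with $\beta\notin\operatorname{Re}\sigma(\AU)$, and let $r>0$ be small.
\begin{enumerate}[label=\upshape(\roman*)]
\item There exist a local spectral submanifold $W_\loc$ and a local spectral foliation $M_\loc$ in $\widehat B_r$. Orbits that remain near $0$ follow orbits on $W_\loc$ along the leaves, with error $O(e^{\beta t})$. Any two local spectral submanifolds carry topologically conjugate dynamics near $0$.
\item If $\beta>0$, then $W_\loc$ is real analytic, is unique near $0$, and extends to $W^\beta$.
\item If $\beta<0$, then the foliation is unique over orbits that remain near $0$. The leaf $M_\loc(0)$ is real analytic and extends to $M^\beta(0)$.
\end{enumerate}
If $\dom(A)\subset W^{2,2}$, the extensions in \textup{(ii)} and \textup{(iii)} are injectively immersed $C^\infty$ manifolds.
\end{theorem}

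\section{Discussion}\label{sect:discussion}

Theorem~\ref{thm:main} rests on the linear bounds \eqref{eq:smoothing} and \eqref{eq:dich}, the nonlinear bound \eqref{eq:F}, and Lemma~\ref{lem:fix}. That lemma is applied in turn to the semiflow, to exponentially bounded solutions, and to their secants. No second weight is needed for differentiability, because we never ask that $\lambda\mapsto Z(\cdot,\lambda)$ be continuous in the weighted norm. Only the value at $t=0$ matters, and its continuity comes from dominated convergence. The range of weights $[\beta_2,\beta_1]$ serves only to identify the Lyapunov exponents.

The argument uses only that $F_\rho$ is $C^1$, and it needs no regularity of $\partial\Omega$. It does not give higher smoothness of slow manifolds, which depends on further gap conditions and is not part of the theorems considered here. We have also not treated the separate extension to periodic orbits in \cite[Theorem~4.13]{Buz24}, which concerns Poincar\'e maps.

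\begin{thebibliography}{VvG87}

\bibitem[AD94]{AD94} E.~Acosta G. and C.~Delgado G. Fr\'echet vs.\ Carath\'eodory. \emph{Amer. Math. Monthly}, 101:332--338, 1994.

\bibitem[AW96]{AW96} B.~Aulbach and T.~Wanner. Integral manifolds for Carath\'eodory type differential equations in Banach spaces. In \emph{Six Lectures on Dynamical Systems}, pages 45--119. World Scientific, 1996.

\bibitem[AW03]{AW03} B.~Aulbach and T.~Wanner. Invariant foliations for Carath\'eodory type differential equations in Banach spaces. In \emph{Advances in Stability Theory at the End of the 20th Century}, pages 1--14. Taylor and Francis, 2003.

\bibitem[BDL92]{BDL92} A.~Burchard, B.~Deng, and K.~Lu. Smooth conjugacy of centre manifolds. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 120:61--77, 1992.

\bibitem[BH26]{BH26} G.~Buza and G.~Haller. Spectral submanifold reduction for PDEs describing nonlinear continuum vibrations. arXiv:2607.10675, 2026.

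\bibitem[BT73]{BT73} C.~Bardos and L.~Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. \emph{Arch. Rational Mech. Anal.}, 50:10--25, 1973.

\bibitem[Buz24]{Buz24} G.~Buza. Spectral submanifolds of the Navier-Stokes equations. \emph{SIAM J. Appl. Dyn. Syst.}, 23, 2024. arXiv:2301.07898.

\bibitem[Che26]{Che26} S.~Chen. On the uniqueness problem of center manifold dynamics for non-autonomous systems. arXiv:2612.00767, 2026.

\bibitem[CHT97]{CHT97} X.-Y. Chen, J.~K. Hale, and B.~Tan. Invariant foliations for $C^1$ semigroups in Banach spaces. \emph{J. Differential Equations}, 139:283--318, 1997.

\bibitem[CLL91]{CLL91} S.-N. Chow, X.-B. Lin, and K.~Lu. Smooth invariant foliations in infinite dimensional spaces. \emph{J. Differential Equations}, 94:266--291, 1991.

\bibitem[FK64]{FK64} H.~Fujita and T.~Kato. On the Navier-Stokes initial value problem.~I. \emph{Arch. Rational Mech. Anal.}, 16:269--315, 1964.

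\bibitem[GW02]{GW02} Th.~Gallay and C.~E. Wayne. Invariant manifolds and the long-time asymptotics of the Navier-Stokes and vorticity equations on $\R^2$. \emph{Arch. Ration. Mech. Anal.}, 163:209--258, 2002.

\bibitem[Har64]{Har64} P.~Hartman. \emph{Ordinary Differential Equations}. Wiley, 1964.

\bibitem[Hen81]{Hen81} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem[HP70]{HP70} M.~W. Hirsch and C.~C. Pugh. Stable manifolds and hyperbolic sets. In \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, pages 133--163. Amer. Math. Soc., 1970.

\bibitem[HP16]{HP16} G.~Haller and S.~Ponsioen. Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction. \emph{Nonlinear Dynam.}, 86:1493--1534, 2016.

\bibitem[Irw70]{Irw70} M.~C. Irwin. On the stable manifold theorem. \emph{Bull. London Math. Soc.}, 2:196--198, 1970.

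\bibitem[Mac26]{Mac26} L.~E. MacDonald. Locally invariant manifolds and foliations. arXiv:2604.18202, 2026.

\bibitem[PS04]{PS04} C.~P\"otzsche and S.~Siegmund. $C^m$-smoothness of invariant fiber bundles. \emph{Topol. Methods Nonlinear Anal.}, 24:107--145, 2004.

\bibitem[VvG87]{VvG87} A.~Vanderbauwhede and S.~A. van Gils. Center manifolds and contractions on a scale of Banach spaces. \emph{J. Funct. Anal.}, 72:209--224, 1987.

\bibitem[Zel14]{Zel14} S.~Zelik. Inertial manifolds and finite-dimensional reduction for dissipative PDEs. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 144:1245--1327, 2014.

\end{thebibliography}

\end{document}
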